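\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\pO}{\textsf{Player~1}}
\newcommand{\pT}{\textsf{Player~2}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Concurrent games: optimal memory\\ and semi-random determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Roux proved that, for winning conditions closed under interleaving and prefix removal, Player 1 wins a concurrent game on a finite graph as soon as she wins its derived one-player games. His strategies use a doubly exponential number of bits. This article determines the optimal amount. With $n$ states, $k$ colors, and $m$ memory states for each derived game, $O\big(k\log(m\binom{n+k}{k})\big)$ bits suffice, and this is tight up to a constant factor for all $m\geq 1$ and $n,k\geq 10$. For $d$-dimensional energy games, the exponent of the initial credit drops from $O(d^3)$ to the optimal $\Theta(d)$, and that of the number of memory states from $O(d^4)$ to the optimal $\Theta(d^2)$.

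Semi-random determinacy is also shown to need only one of its three assumptions on the winning condition, namely factor-prefix completeness.
\end{abstract}

\section{Introduction}

In a concurrent game on a graph, two players repeatedly choose actions at the same time. Each pair of actions determines a color and the next state, and \pO{} wants the infinite sequence of colors to lie in a given set $W$. When the game models a system and its environment, a winning strategy is a controller, and its memory is the size of that controller.

Le Roux~\cite{LR18} considered the conditions $W$ that are closed under interleaving and prefix removal. Examples are parity, safety, boundedness of sums of vectors, and their conjunctions. He showed that \pO{} wins such a game iff she wins each of its \emph{derived games}, which are the one-player games obtained by fixing the replies of \pT{}. He also showed that finite memory carries over. If there are $n$ states and $k$ colors, and $f$ bits suffice in the one-player games, his bound for the two-player game is
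\[
O\big(f\cdot (kn)^{n2^{kn}}\big)\text{ bits}
\]
\cite[Theorem 2]{LR18}. If $W$ is moreover factor-prefix complete, he proved \emph{semi-random determinacy}: unless \pO{} wins from some state, a random \pT{} wins almost surely from every state \cite[Theorem 7]{LR18}.

\head{The main results}
\begin{itemize}
\item If each derived game can be won with $m$ memory states, the game can be won with $O\big(k\log(m\binom{n+k}{k})\big)$ bits. For a fixed set of colors, the number of memory states is thus polynomial in $n$ and $m$. The bound of \cite{LR18} on this number is triply exponential in $n$.
\item This bound is optimal up to a constant factor, simultaneously in $n$, $k$ and $m$.
\item Semi-random determinacy holds without closure under interleaving and without closure under prefix removal.
\end{itemize}
The proof of the first result also applies to energy games and bounding games with $n$ vertices and weights in $\{-U,\dots,U\}^d$. It shows that an initial credit of $(2dnU)^{O(d)}$ suffices, and that memory and running time are at most $(2dnU)^{O(d^2)}$.

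\head{Related works}
Closure under interleaving is essentially the convexity of Kopczy\'nski~\cite{Kop06}. Gimbert and Kelmendi~\cite[Theorem 6.1]{GK23} transfer finite memory from one-player to two-player stochastic games under analogous assumptions. Their construction, like that of \cite{LR18}, keeps one memory for each positional strategy of the opponent, so in general it uses exponentially many bits. Dantam and Mayr~\cite{DM26} show that linearly many bits can be necessary in that transfer, even for randomized strategies. The present article treats deterministic transitions only. Other one-to-two-player lifts~\cite{GZ05,BLORV22,Koz22} assume that both players need only constant or sublinear memory in one-player games. Kozachinskiy~\cite{Koz22} shows that linear memory does not lift in general.

For bounding games and energy games, Jurdzi\'nski, Lazi\'c and Schmitz~\cite{JLS15} proved that the winner can stay in a hypercube of side $(2nU)^{O(d^3)}$. This gives memory and time $(2nU)^{O(d^4)}$. With Colcombet~\cite{CJLS17}, they lowered the exponent of the running time to $O(d^3)$ for bounding games and $O(d^3\log d)$ for energy games. Chatterjee, Randour and Raskin~\cite{CRR14} showed that $2^{\Omega(d)}$ memory states can be necessary.

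Several known ideas are used below. Pushing a vector sum back along a direction that depends on its current value is due to Blackwell~\cite{Bla56}, and was used on graphs in \cite{CV13,JLS15}. The hyperbolic cosine potential and the use of one coefficient per vector come from balancing games~\cite{Spe77,Bar79}. Lemma~\ref{lem:thin} raises potentials in the manner of energy game algorithms~\cite{BCDGR11}. The lower bound combines a copying game, as in \cite{CRR14}, with the folding construction known from neural networks~\cite{MPCB14,Tel16}. The proof of Theorem~\ref{thm:random} refines the probabilistic argument of \cite{LR18}.

\head{Structure of the article}
Section~\ref{sect:def} contains the definitions and Section~\ref{sect:main} the main results. Section~\ref{sect:proofs} proves the key lemma and semi-random determinacy. Section~\ref{sect:appli} gives applications. The appendices contain all remaining proofs.

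\section{Definitions}\label{sect:def}

The games and the properties of winning conditions are those of \cite{LR18}. All constants hidden in $O$, $\Omega$ and $\Theta$ are absolute.

\head{Games}
A \emph{game} is a tuple $g=\langle A_1,A_2,Q,q_0,\delta,C,\col,W\rangle$, where $Q$ and $C$ are finite and $W\subseteq C^\omega$. The play starts at $q_0\in Q$. At state $q$ the players simultaneously choose $a\in A_1$ and $b\in A_2$. The color $\col(q,a,b)\in C$ is output and the next state is $\delta(q,a,b)$. The same game started at $q$ is written $g_q$.

\head{Strategies}
A \pO{} strategy is a map $A_2^*\to A_1$. It is \emph{winning} if every sequence of \pT{} actions yields a color sequence in $W$. \pO{} \emph{wins} $g$ if she has such a strategy. A \pT{} \emph{stochastic strategy} maps finite histories to probability distributions on $A_2$.

\head{Memory}
A strategy with memory $M$ is given by an initial element of $M$, an action function $Q\times M\to A_1$ and an update function $Q\times M\times A_2\to M$. It uses $|M|$ \emph{memory states}, or $\log_2|M|$ \emph{bits}. It is \emph{positional} if $|M|=1$.

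\head{Winning conditions}
$W$ is \emph{closed under prefix removal} if it contains the tails of its words. It is \emph{closed under interleaving} if it contains every infinite word obtained by reading two of its words from left to right, switching between them at will. One of the two words may be read only in part. $W$ is \emph{factor-prefix complete} if it contains every infinite word all of whose prefixes occur infinitely often as factors of one word of $W$.

\head{Arenas}
An \emph{arena} is a finite directed multigraph in which every state has a non-empty set of \emph{moves}. A move at $q$ is a non-empty set of edges leaving $q$, and every edge lies in some move. In each round \pO{} picks a move and \pT{} picks an edge in it. In the arena of a game, action $a$ at state $q$ gives the move
\[
\{(q,\col(q,a,b),\delta(q,a,b))\mid b\in A_2\}.
\]
Since her strategies are deterministic, letting \pT{} see the move changes nothing for \pO{}. Conversely, every arena with colored edges comes from a game with finitely many actions. A \emph{sub-arena} is obtained by deleting moves, keeping at least one per state, and then deleting the edges left in no move. Closed walks are non-empty, and the weight of a walk is the sum of the weights of its edges.

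\head{Derived games}
A \emph{delayed response} $t$ selects one edge in every move. In the \emph{derived game} $g(t)$, \pO{} plays alone and every move leads to its selected edge.

\head{Traps}
A \emph{trap} is a non-empty set $T$ of edges that meets every move at the target of every edge of $T$. A set $\G$ of closed walks \emph{supports} an arena if every trap contains all the edges of some walk of $\G$.

\head{Counter games}
Take an arena whose edges have weights $w(e)\in\Z^k$, and a set $\G$ of closed walks. The \emph{counter game} has a counter $\kappa\in\Z^k$, initially $0$. At the start of each round \pO{} may \emph{discard} finitely many walks of $\G$, one after the other. Discarding $p$ subtracts $w(p)$ from $\kappa$, whether or not $p$ has been played. Then she picks a move, \pT{} picks an edge $e$ in it, and $w(e)$ is added to $\kappa$.

\section{Main results}\label{sect:main}

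Section~\ref{sect:memory} gives the matching bounds on memory. Section~\ref{sect:random} strengthens semi-random determinacy.

\subsection{Memory of \pO{} winning strategies}\label{sect:memory}

Theorem~\ref{thm:upper} replaces the memory bound of \cite[Theorem 2]{LR18}. The action sets may be infinite.

\begin{theorem}\label{thm:upper}
Let $g$ be a game with at most $n$ states and at most $k$ colors, whose winning condition is closed under interleaving and prefix removal. Assume that \pO{} wins every derived game $g(t)$ with at most $m$ memory states. Then she wins $g$ with
\[
O\Big(k\log m+k\log\binom{n+k}{k}\Big)\text{ bits.}
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $n,k\geq 10$ and $m\geq 1$, there is a game satisfying the assumptions of Theorem~\ref{thm:upper} in which every winning strategy uses
\[
\Omega\Big(k\log m+k\log\binom{n+k}{k}\Big)\text{ bits.}
\]
\end{theorem}

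So for $n,k\geq 10$ the worst-case number of bits is
\[
\Theta\big(k\log m+k^2\log(2n/k)\big)\text{ if }n\geq k,\qquad
\Theta\big(k\log m+kn\log(2k/n)\big)\text{ if }n\leq k.
\]
The second term is needed even when every derived game has a positional winning strategy. Some restriction on $n$ and $k$ is necessary in Theorem~\ref{thm:lower}, since one color never requires memory. The variant without prefix removal, \cite[Theorem 3]{LR18}, is not covered by Theorem~\ref{thm:upper}.

\subsection{Almost surely winning random strategies of \pT{}}\label{sect:random}

Theorem~\ref{thm:random} removes two assumptions from \cite[Theorem 7]{LR18}. It also applies when \pO{} wins from some states but not from others. No measurability of $W$ is assumed: ``almost surely'' means outside a null set.

\begin{theorem}\label{thm:random}
Let $A_2$ be finite and let $W$ be factor-prefix complete. Let \pO{} follow any strategy, and let \pT{} follow a stochastic strategy whose probabilities are all at least some $p>0$. Then almost surely the following holds: if the color sequence is in $W$, then \pO{} wins $g_q$ for every state $q$ visited infinitely often.

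In particular, if \pO{} wins no $g_q$, every such \pT{} strategy wins almost surely from every state.
\end{theorem}

The remaining assumption cannot be dropped. Consider repeated matching pennies where \pO{} wants infinitely many matches. She has no winning strategy, yet she wins almost surely against a fair coin.

\section{The proofs}\label{sect:proofs}

To prove Theorem~\ref{thm:upper}, the counter records how many times each color has been produced. \pO{} may discard the short closed walks whose infinite repetition is winning. If the counter stays bounded, the play is an interleaving of winning words. The counter can then serve as the memory, so everything depends on the following bound.

\begin{proposition}\label{prop:counter}
Consider an arena with at most $\ell$ edges and weights in $\{-U,\dots,U\}^k$, where $U\geq1$, whose simple cycles have fewer than $N$ distinct weights. Assume that it is supported by a set $\G$ of closed walks of length at most $\ell$. There is an integer $R\leq(2k\ell NU)^{O(1)}$ such that, from every state, \pO{} can ensure $\|\kappa\|_\infty\leq R$ at the end of every round of the counter game. Her choices in a round depend only on the state and the counter at its start.
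\end{proposition}

The proof is in Appendix~\ref{app:upper}, and its idea is as follows. The counter determines a direction $\lambda$ in which it should not grow. When $\lambda$ changes, \pO{} has to change her strategy in the middle of a cycle. This may cost about as much as the largest $\lambda$-weight $S$ of a cycle. Lemma~\ref{lem:thin} provides a sub-arena in which all cycles cost much less than $S$, and in which \pT{} cannot avoid both the walks of $\G$ and the clearly profitable cycles. \pO{} plays there recursively until the profit pays for the next change. This makes the counter grow only logarithmically with time. Finiteness of the set of positions then turns this into a constant bound.

\begin{lemma}\label{lem:thin}
Consider an arena with at most $\ell$ edges, real edge weights $z$, and $\eps>0$. Let $\G$ be a set of closed walks that supports the arena. Assume that the walks of $\G$ have length at most $\ell$ and weight at most $\eps$, and that $\G$ contains every simple cycle of weight at most $-\eps$. Then $\G$ supports a sub-arena whose simple cycles all have weight at most $6\ell^3\eps$.
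\end{lemma}

\begin{proof}
The arena has at most $\ell$ states. Let $\eta:=3\ell\eps$. For a real function $h$ on states and an edge $e$ from $q$ to $q'$, let
\[
z_h(e):=z(e)+\eps+h(q')-h(q).
\]
Every walk of $\G$ has $z_h$-weight less than $\eta$. A pair $(h,D)$, where $h\geq0$ and $D$ is a set of edges, is called \emph{admissible} if
\begin{itemize}
\item $z_h\geq 0$ on $D$,
\item $D$ meets every move at every state where $h>0$,
\item $D$ contains no walk of $\G$.
\end{itemize}
The pair $(0,\emptyset)$ is admissible. In an admissible pair, every state $q$ has a path in $D$ to a state where $h=0$. Otherwise the edges of $D$ reachable from $q$ within $D$ would form a trap containing no walk of $\G$. Summing $z_h$ along a simple such path gives $h(q)\leq\ell(\max|z|+\eps)$. So the sums $\sum_q h(q)$ are bounded. Fix an admissible pair whose sum is at distance less than $\eta$ from the supremum.

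Call an edge \emph{heavy} if $z_h(e)\geq(\ell+1)\eta$, and call a move \emph{light} if it has no heavy edge. A simple cycle without heavy edges has $z$-weight at most $\ell(\ell+1)\eta\leq 6\ell^3\eps$. So it suffices to show that the light moves form a sub-arena supported by $\G$.

Assume they do not. Then there are a non-empty set $X$ of states and a set $T$ of edges between states of $X$, such that $T$ meets every light move at every state of $X$ and contains no walk of $\G$. Indeed, if some state $q$ has no light move, take $X=\{q\}$ and $T=\emptyset$. Otherwise take a trap of the sub-arena containing no walk of $\G$, let $X$ be the set of its targets, and let $T$ be the set of its edges with source in $X$.

Every simple cycle in $T$ has $z$-weight greater than $-\eps$, so $T$ has no negative cycle for the weights $z+\eps$. Shortest paths therefore give $h_1:X\to\R$ with $z_{h_1}\geq 0$ on $T$. The function $h_1-h$ takes at most $\ell$ values on $X$. So one of the $\ell$ consecutive open intervals of length $\eta$ just below its maximum contains no value. After adding a constant to $h_1$, the maximum of $h_1-h$ lies in $[\eta,\ell\eta]$ and no value lies in $(0,\eta)$.

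Let $X':=\{q\in X\mid h_1(q)>h(q)\}$. Let $h'$ equal $h_1$ on $X'$ and $h$ elsewhere. Then $\eta\leq h'-h\leq\ell\eta$ on $X'$, and $h'\geq h_1$ on $X$. Let $D'$ consist of the following edges.
\begin{itemize}
\item The edges of $D$ with source outside $X'$. They satisfy $z_{h'}\geq0$, and $z_{h'}\geq\eta$ if they end in $X'$.
\item The edges of $T$ with source in $X'$. They satisfy $z_{h'}\geq z_{h_1}\geq 0$.
\item The heavy edges with source in $X'$. They satisfy $z_{h'}\geq z_h-\ell\eta\geq\eta$.
\end{itemize}
The set $D'$ meets every move at every state where $h'>0$. A walk of $\G$ inside $D'$ could not use an edge with $z_{h'}\geq\eta$. So it would never enter $X'$ from outside, and it would use no heavy edge with source in $X'$. Being closed, it would lie in $D$ or in $T$, which is impossible. Hence $(h',D')$ is admissible. But $\sum_q h'(q)\geq\sum_q h(q)+\eta$, a contradiction.
\end{proof}

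The lower bound, proved in Appendix~\ref{app:lower}, uses an acyclic game followed by its mirror image. Against a fixed delayed response, \pO{} can play the same path in both halves, and the weights cancel. Against an adaptive opponent, the exponentially many breakpoints of the value of the acyclic game force a coordinate to take exponentially many values. \pT{} can then freeze that coordinate and repeat the process with another one.

Semi-random determinacy needs none of this machinery.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $q\in Q$, $j\geq 1$ and $F\subseteq C^j$. Say that \pO{} \emph{forces $F$ from $q$} if some strategy in $g_q$ guarantees that the first $j$ colors form a word of $F$. Assume that she does not. Then after any history ending in $q$, some sequence of $j$ actions of \pT{} makes the next $j$ colors a word outside $F$. This sequence has conditional probability at least $p^j$. Apply the conditional Borel--Cantelli lemma to successive visits to $q$ that are at least $j$ rounds apart. It shows that almost surely, if $q$ is visited infinitely often, then words of $C^j\setminus F$ occur infinitely often in the color sequence.

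There are countably many triples $(q,j,F)$, so almost surely this holds for all of them at once. Fix such a play, with color sequence $\gamma\in W$, and a state $q$ that it visits infinitely often. Let $F_j$ be the set of words of length $j$ that occur infinitely often in $\gamma$. Since $C^j$ is finite, the other words of length $j$ have finitely many occurrences in total. So \pO{} forces $F_j$ from $q$, for every $j$.

There are finitely many functions $Q\times A_2\to C\times Q$, so $A_1$ may be assumed finite. A strategy that forces $F_{j+1}$ also forces $F_j$. By K\"onig's lemma, one strategy forces all the $F_j$. Every prefix of each of its outcomes occurs infinitely often in $\gamma$. By factor-prefix completeness, this strategy wins $g_q$.
\end{proof}

\section{Applications}\label{sect:appli}

Section~\ref{sect:poly} concerns fixed winning conditions, and Section~\ref{sect:energy} concerns games with vector weights.

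\subsection{Polynomial memory}\label{sect:poly}

If \pO{} wins a game then she wins its derived games, because she can simulate the delayed response. So Theorem~\ref{thm:upper} has the following consequence, in contrast with the counterexample of \cite{Koz22} for general conditions.

\begin{corollary}
Let $C$ be finite and let $W\subseteq C^\omega$ be closed under interleaving and prefix removal. If polynomially many memory states, in the number of states, suffice in the one-player games that \pO{} wins, then the same holds in the concurrent games that she wins.
\end{corollary}

\subsection{Bounding games and energy games}\label{sect:energy}

Consider a turn-based game graph with $n$ vertices and edge weights in $\{-U,\dots,U\}^d$, where $U\geq 1$. In the \emph{bounding game}, \pO{} wins a play if its partial sums are bounded. In the \emph{energy game with credit $R$}, she wins if every coordinate of every partial sum is at least $-R$.

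\begin{theorem}\label{thm:energy}
There is an integer $R\leq(2dnU)^{O(d)}$ with the following properties.
\begin{enumerate}
\item If \pO{} wins the bounding game, she can keep the partial sums in $[-R,R]^d$. If she wins the energy game with some credit, she wins it with credit $R$.
\item In both cases $(2dnU)^{O(d^2)}$ memory states suffice, and whether she wins can be decided in time $(2dnU)^{O(d^2)}$.
\end{enumerate}
Conversely, for $d\geq 6$ and $n\geq d^2$, there are games of both kinds with $U=1$ that \pO{} wins, but only with $2R+1\geq n^{\Omega(d)}$ and with $n^{\Omega(d^2)}$ memory states.
\end{theorem}

The exponents for $R$ and for the memory are therefore optimal. The running time improves on \cite{CJLS17}, but it is not claimed to be optimal.

\appendix

\section{Memory of \pO{} winning strategies: the upper bound}\label{app:upper}

\subsection{The potential}

Fix an arena $\Gamma_0$ as in Proposition~\ref{prop:counter}. For a sub-arena $\Gamma$, let $B_\Gamma$ consist of $0$ and the weights of the simple cycles of $\Gamma$. Let $B:=B_{\Gamma_0}$, so $|B|\leq N$, and let $V$ be the linear span of $B$. For $x\in V$ let
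\[
\Phi(x):=\min\Big\{\sum_{v\in B}\cosh a_v\ \Big|\ a\in\R^B,\ \sum_{v\in B}a_vv=x\Big\}.
\]
The minimum is attained, and $\Phi$ is convex and positive. For the minimizer $a$, Lagrange's condition gives $\lambda(x)\in\R^k$ with $\lambda(x)\cdot v=\sinh a_v$ for all $v\in B$. Convexity of $\cosh$ then gives
\begin{equation}\label{eq:sub}
\Phi(x+y)\geq\Phi(x)+\lambda(x)\cdot y\qquad\text{for all }y\in V.
\end{equation}
Let $S_\Gamma(x):=\max_{v\in B_\Gamma}\lambda(x)\cdot v$, which is non-negative.

Lemma~\ref{lem:smooth} is an approximate converse of \eqref{eq:sub}. It needs only upper bounds on the numbers $\lambda(x)\cdot v_i$, so very negative cycles do no harm.

\begin{lemma}\label{lem:smooth}
Let $x\in V$, let $v_1,\dots,v_j\in B\cup(-B)$, and let $\rho_1,\dots,\rho_j\geq0$ have sum $\rho\leq1$. If $\lambda(x)\cdot v_i\leq s_i$ and $|s_i|\leq s$ for all $i$, then
\[
\Phi\Big(x+\sum_i\rho_iv_i\Big)\leq\Phi(x)+\sum_i\rho_is_i+\rho^2(1+s).
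\]
\end{lemma}

\begin{proof}
Let $a$ be the minimizer for $x$. For each $i$, add $\pm\rho_i$ to one coordinate $a_v$ with $v_i=\pm v$. The total change $\tau_v$ of $a_v$ satisfies $\tau_v^2\leq\rho|\tau_v|$, and $|\tau_v|$ is at most the sum of the $\rho_i$ involved. For $|\tau|\leq 1$ one has $e^\tau\leq1+\tau+\tau^2$, hence
\[
\cosh(\alpha+\tau)\leq\cosh\alpha+\tau\sinh\alpha+\tau^2(1+|\sinh\alpha|).
\]
So $\Phi$ increases by at most $\sum_i\rho_i\,\psi(\lambda(x)\cdot v_i)$, where $\psi(y):=y+\rho(1+|y|)$. Since $\rho\leq 1$, the function $\psi$ is non-decreasing, so $\psi(\lambda(x)\cdot v_i)\leq s_i+\rho(1+s)$.
\end{proof}

\subsection{Using Lemma~\ref{lem:thin}}

Lemma~\ref{lem:rec} shows that \pO{} can keep the growth of $\Phi$ linear in time.

\begin{lemma}\label{lem:rec}
Let $\Gamma$ be a sub-arena of $\Gamma_0$ with $\nu$ edges, supported by a set $\G$ of closed walks of $\Gamma$ of length at most $\ell$. Let $x_0\in V$ and $0<\theta\leq(2\ell)^{-12}(1+1/\ell)^{-\nu}$. From every state, \pO{} can play the counter game on $\Gamma$ and $\G$ so that the following holds at every moment, including between two discards. If $i$ edges have been played, some simple path $\pi$ of $\Gamma$ from the starting state to the current state satisfies
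\[
\Phi\big(x_0+\theta(\kappa-w(\pi))\big)\leq\Phi(x_0)+\theta\ell S_\Gamma(x_0)+i.
\]
\end{lemma}

\begin{proof}
The proof is by induction on $\nu$. Let $\Psi(x):=\Phi(x)+\theta\ell S_\Gamma(x)$. By \eqref{eq:sub},
\begin{equation}\label{eq:psi}
\Phi(x)\leq\Psi(x)\leq\max_{v\in B_\Gamma}\Phi(x+\theta\ell v).
\end{equation}
\pO{} maintains a path $\pi$, initially empty, and the \emph{current point} $x_0+\theta(\kappa-w(\pi))\in V$. She plays in phases. Within a phase, let $x$ be the point at its start, $x'$ the current point, and $i'$ the number of edges played since its start. Each phase will have two properties.
\begin{itemize}
\item[(a)] Throughout the phase, $\Phi(x')\leq\Psi(x)+i'$.
\item[(b)] If the phase ends, then $\Psi(x')\leq\Psi(x)+i'$ at its end. If moreover $i'=0$, then $\Psi(x')\leq\Psi(x)-\theta/(24\ell^4)$.
\end{itemize}
Chaining (b) over the past phases and (a) for the current one gives the required inequality. Since $\Psi\geq 0$, property (b) also shows that only finitely many consecutive phases end without an edge being played. So she never discards forever, provided that she does not do so within one phase.

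Let $\lambda:=\lambda(x)$, $S:=S_\Gamma(x)$ and $\eps:=S/(12\ell^4)$. Below, $v$ is any element of $B_\Gamma$.

\head{Case 1: $S\leq1$.}
The phase consists of one arbitrary move. Append the resulting edge to $\pi$, and erase the simple cycle that it closes, if any. Then $x'=x+\theta v_1$ with $v_1\in B_\Gamma$. By Lemma~\ref{lem:smooth},
\[
\Phi(x'+\theta\ell v)\leq\Phi(x)+\theta S+\theta\ell S+2(2\ell\theta)^2\leq\Psi(x)+1.
\]
With \eqref{eq:psi}, this gives (a) and (b).

\head{Case 2: $S>1$, and $\lambda\cdot w(p)>\eps$ for some $p\in\G$.}
The phase consists of discarding $p$, so $x'=x-\theta w(p)$. The walk $p$ splits into at most $\ell$ simple cycles. Their $\lambda$-weights are at most $S$ and have a positive sum, so they lie in $[-\ell S,S]$. Apply Lemma~\ref{lem:smooth} to the negated weights of these cycles and to $v$:
\[
\Phi(x'+\theta\ell v)\leq\Phi(x)-\theta\eps+\theta\ell S+(2\ell\theta)^2\cdot2\ell S\leq\Psi(x)-\theta\eps/2.
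\]
The last step uses $\theta\leq1/(192\ell^7)$. With \eqref{eq:psi}, this gives (a) and (b).

\head{Case 3: $S>1$, and $\lambda\cdot w(p)\leq\eps$ for all $p\in\G$.}
Let $\G'$ consist of $\G$ and all simple cycles of $\Gamma$ of $\lambda$-weight at most $-\eps$. Lemma~\ref{lem:thin}, applied to $z(e):=\lambda\cdot w(e)$, gives a sub-arena $\Gamma'$ supported by $\G'$ with
\[
S_{\Gamma'}(x)\leq6\ell^3\eps=S/(2\ell).
\]
This is less than $S$, so $\Gamma'$ has fewer edges than $\Gamma$. The induction hypothesis therefore applies to $\Gamma'$, the walks of $\G'$ lying in $\Gamma'$, the point $x$, and $\theta':=\theta(1+1/\ell)$.

\pO{} follows the resulting strategy from the current state, with one exception. When it prescribes discarding a cycle of $\G'\setminus\G$, she only \emph{pretends} to do so: the inner game records the discard, but $\kappa$ is unchanged. The phase ends right after the $12\ell^5$-th pretended discard. By induction she does not discard forever within the phase.

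Consider any moment of the phase. Let $\kappa'$ and $\pi'$ be the counter and the path of the inner game, and let $f$ be the number of pretended discards so far. Append $\pi'$ to the path held at the start of the phase, and erase simple cycles as they close. What remains is the new $\pi$. Each erased cycle is closed by an edge of $\pi'$, so there are at most $\ell-1$ of them. Let $y$ be the total weight of the erased cycles and of the $f$ pretended ones. Then
\[
x'=x+\theta(\kappa'-w(\pi'))+\theta y.
\]
Hence, for $j\in\{0,\ell\}$,
\[
x'+\theta jv=\frac{\ell}{\ell+1}\Big(x+\theta'(\kappa'-w(\pi'))\Big)+\frac1{\ell+1}\Big(x+(\ell+1)\theta(y+jv)\Big).
\]
By induction, the value of $\Phi$ at the first point on the right is at most $\Phi(x)+\theta'S/2+i'$. For the second point, use Lemma~\ref{lem:smooth} with the bound $-\eps$ for the pretended cycles, and the bound $S$ for $v$ and the erased cycles. Here $\rho\leq14\ell^5(\ell+1)\theta\leq1$, so the value is at most
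\[
\Phi(x)+(\ell+1)\theta\big((\ell-1+j)S-f\eps\big)+2S\big(14\ell^5(\ell+1)\theta\big)^2.
\]
The last term, divided by $\ell+1$, is at most $784\ell^{11}\theta^2S\leq\theta S/4$. So convexity of $\Phi$ gives
\[
\Phi(x'+\theta jv)\leq\Phi(x)+\theta\big((\ell+j-\tfrac14)S-f\eps\big)+i'.
\]
Taking $j=0$ gives (a). At the end of the phase $f\eps=\ell S$. Taking $j=\ell$ and using \eqref{eq:psi} then gives $\Psi(x')\leq\Psi(x)+i'-\theta S/4$, which implies (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Apply Lemma~\ref{lem:rec} to $\Gamma_0$, the walks of $\G$ lying in it, $x_0=0$, and $\theta:=(2\ell)^{-12}/3$. This is allowed since $(1+1/\ell)^\ell\leq3$. One has $\Phi(0)\leq N$ and $S_{\Gamma_0}(0)=0$. So after $i$ rounds, $\theta(\kappa-w(\pi))=\sum_va_vv$ with $\cosh a_v\leq N+i$, hence $|a_v|\leq\ln(2N+2i)$. The vectors of $B$ and $w(\pi)$ have norm at most $\ell U$. Therefore
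\[
\|\kappa\|_\infty\leq Z\ln(2N+2i),\qquad\text{where }Z:=2N\ell U/\theta.
\]
Let $R:=(kZ)^2$ and $L:=\ell(2R+1)^k$. Then $2N+2L\leq(kZ)^{3k+1}$, so
\[
Z\ln(2N+2L)\leq4kZ\ln(kZ)\leq R.
\]
Thus \pO{} can ensure $\|\kappa\|_\infty\leq R$ at the end of each of the first $L$ rounds.

Let $P_0$ be the set of pairs $(q,\kappa)$ with $\|\kappa\|_\infty\leq R$. Let $P_{i+1}$ be the set of pairs in $P_0$ from which she can force the pair after one round to be in $P_i$. This sequence is decreasing and $|P_0|\leq L$, so $P_L=P_{L+1}$. By the above, $(q,0)\in P_L$ for every state $q$. She can stay in $P_L$ forever by fixing suitable discards and a suitable move for each of its pairs.
\end{proof}

\subsection{From counter games to winning conditions}

Lemma~\ref{lem:prune} passes from derived games with a fixed initial state to a supported arena.

\begin{lemma}\label{lem:prune}
Consider an arena, a state $q_0$, and a set $\G$ of closed walks. Assume that for every delayed response, some walk of $\G$ consists of selected edges and is reachable from $q_0$ by selected edges. Then deleting some states and moves yields an arena that contains $q_0$ and is supported by $\G$.
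\end{lemma}

\begin{proof}
Call a set $X$ of states \emph{lost} if some set $T$ of edges between states of $X$ meets every move at every state of $X$ and contains no walk of $\G$. The empty set is lost. Take a maximal lost set $X$, with witness $T$. Some delayed response selects only edges of $T$ at the states of $X$, so $q_0\notin X$. Delete $X$ and all moves containing an edge into $X$.

If a remaining state $q$ has no move left, let $X':=\{q\}$ and $T':=\emptyset$. If instead the result is an arena with a trap $T'$ containing no walk of $\G$, let $X'$ be the set of targets of $T'$. In either case, add to $T$ the edges of $T'$ with source in $X'$ and all edges from $X'$ to $X$. The new set meets every move at every state of $X\cup X'$. None of its edges leads out of $X$, so its closed walks lie in $T$ or in $T'$. Hence $X\cup X'$ is lost, which contradicts maximality.
\end{proof}

Call a color \emph{useful} if it occurs in some word of $W$. Lemma~\ref{lem:tokens} is the only place where interleaving is used.

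\begin{lemma}\label{lem:tokens}
Let $W$ be closed under interleaving and prefix removal, and let $\gamma\in C^\omega$ contain only useful colors. Let $p_1,p_2,\dots$ be taken from a finite set of non-empty words $p$ with $p^\omega\in W$. Assume that for some integer $R$ and every $i$, there is $j$ such that the numbers of occurrences of each color in $\gamma_{<i}$ and in $p_1\cdots p_j$ differ by at most $R$. Then $\gamma\in W$.
\end{lemma}

\begin{proof}
Label each letter of $p_1p_2\cdots$ by the pair $(p,s)$ formed by its word and its position in that word. Give the $\nu$-th occurrence of a color in $\gamma$ the label of the $\nu$-th occurrence of that color in $p_1p_2\cdots$, if there is one. At most $R$ occurrences of each color remain unlabeled.

Let $i$ and $j$ be as in the statement. The number of labels $(p,s)$ in $\gamma_{<i}$ differs by at most $R$ from the number of occurrences of $p$ among $p_1,\dots,p_j$. So the numbers of labels $(p,s)$ and $(p,s')$ in $\gamma_{<i}$ differ by at most $2R$.

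Put $2R+1$ tokens on each position of each word $p$ of the finite set. Read $\gamma$, and on a letter labeled $(p,s)$ move one token from position $s$ of $p$ to the cyclically next position. By the previous paragraph, every position always holds a token. Each token spells a tail of some $p^\omega$, or a prefix of such a tail, and these tails are in $W$. Each unlabeled letter is useful, so by prefix removal it is the first letter of a word of $W$. Thus $\gamma$ is an interleaving of finitely many words of $W$, at least one of which is read entirely. Interleaving the others with that one, one at a time, shows that $\gamma\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In the arena of $g$, redirect every edge whose color is not useful to a fresh sink, whose only move is a loop. Let $\G$ be the set of closed walks of length at most $nm$ that avoid the sink and whose color word $p$ satisfies $p^\omega\in W$.

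In a derived game, a winning strategy with $m$ memory states produces an ultimately periodic play of period at most $nm$. This play has only useful colors, and by prefix removal its cycle is in $\G$. So Lemma~\ref{lem:prune} yields an arena $\Gamma_0$ that contains $q_0$ and is supported by $\G$. It does not contain the sink, whose loop would be a trap. So its edges have useful colors, and there are at most $n^2k$ of them.

Give an edge of color $c$ the $c$-th unit vector of $\Z^k$ as weight. The weight of a simple cycle is a non-zero vector of natural numbers with sum at most $n$. So Proposition~\ref{prop:counter} applies with
\[
\ell:=n^2km,\qquad N:=\binom{n+k}{k},\qquad U:=1.
\]
Since $n,k<N$, it gives $R\leq(mN)^{O(1)}$. \pO{} plays the resulting strategy and stores the counter as her memory. This takes $k\log_2(2R+1)=O(k\log(mN))$ bits.

In every play the counter is bounded, so she discards infinitely many walks. Their color words and the color sequence of the play satisfy the assumptions of Lemma~\ref{lem:tokens}. Hence the play is winning.
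\end{proof}

\section{Memory of \pO{} winning strategies: the lower bound}\label{app:lower}

In this appendix the colors are integer vectors, and $W$ requires the partial sums to be bounded. This condition is closed under interleaving and prefix removal.

Fix a finite-memory winning strategy. Consider the graph whose vertices are the reachable pairs (state, memory state), with one arc for each action of \pT{}. Let $K$ be a bottom strongly connected component of this graph.

\begin{observation}\label{obs:pos}
Every vertex of $K$ can be given a vector, its \emph{position}, so that the color of each arc is the position of its target minus the position of its source.
\end{observation}

Indeed, every closed walk of $K$ has weight $0$, since otherwise \pT{} could reach it and repeat it forever. The number of memory states is at least the number of positions of vertices of $K$ that have a given state.

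\subsection{Dependence on the states and colors}

Fix $d,r,J\geq1$, and let $e_1,\dots,e_d,u_1,\dots,u_J,u'_1,\dots,u'_J$ be the unit vectors of $\Z^{d+2J}$. Define an acyclic game $H$ with states $X_i$ and $Y_i$ for $0\leq i\leq d$. Its entry is $Y_d$ and its exit is $X_0$. The edges leaving a state are grouped in pairs. One player, the \emph{leader}, picks a pair, and the other player picks an edge in it. Edges are written (color, target).
\begin{itemize}
\item At $Y_i$ with $i\geq1$, \pO{} leads. The pairs are $\{(je_i,X_{i-1}),(-je_i,Y_{i-1})\}$ for $0\leq j\leq r$.
\item At $X_i$ with $i\geq1$, \pO{} leads. The pairs are $\{(je_i,X_{i-1}),(-(j+1)e_i,Y_{i-1})\}$ for $0\leq j<r$.
\item At $Y_0$, \pT{} leads. The pairs are $\{(u_j,X_0),(u'_j,X_0)\}$ for $1\leq j\leq J$.
\end{itemize}
Formally, when \pO{} leads, the moves are the pairs. When \pT{} leads, the moves are the sets containing exactly one edge of each pair.

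Let $H^*$ be a copy of $H$ with the leaders exchanged and the colors negated. Identify the exit of each of $H$ and $H^*$ with the entry of the other, start at $Y_d$, and drop the unreachable states $X_d$ and $X_d^*$. The resulting game $g$ has $4d$ states and $2rd+4J+1$ colors.

A variant $g'$ uses fewer colors and more states. For each $i\geq 1$, add a path of $r$ edges of color $e_i$ leading to $X_{i-1}$. Replace each edge $(je_i,X_{i-1})$ with $j\geq1$ by an edge of color $0$ that enters this path $j$ steps before its end. Do the same for the edges $(-je_i,Y_{i-1})$, and in $H^*$. The game $g'$ has at most $8rd$ states and $2d+4J+1$ colors.

\begin{lemma}\label{lem:fold}
In $g$ and in $g'$, every derived game has a positional winning strategy, and every winning strategy has at least $(2r)^{dJ/2}$ memory states.
\end{lemma}

\begin{proof}
The added paths involve no choice, so the proof is the same for both games.

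Fix a delayed response, a state of $H$, and its copy in $H^*$. At the one where \pO{} leads, the response selects one edge in each pair. The copies of these edges form a move at the other one, and the response selects one of them. So some edge and its copy are both selected. By using such edges, \pO{} follows the same path in $H$ and in $H^*$. This is a simple cycle of weight $0$, so she wins the derived game positionally.

Now fix a finite-memory winning strategy, with $K$ as above. Say that \pT{} \emph{obeys rule $j$} if he plays as follows. At $Y_0$ he picks the $j$-th pair. At $Y_0^*$ he picks $-u_j$ if \pO{} has picked the $j$-th pair, and $-u'_{j'}$ if she has picked a pair $j'\neq j$. Elsewhere he is free. While he obeys rule $j$, no coordinate $u_{j'}$ with $j'\neq j$ changes.

\head{Claim.} From any vertex of $K$ with state $Y_d$, the vertices with state $Y_d$ that are reachable under rule $j$ have at least $(2r)^{d/2}$ distinct $u_j$-coordinates in their positions.

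\medskip
Every cycle of the arena visits $Y_d$, so $K$ has a vertex with state $Y_d$. Apply the claim for $j=1,\dots,J$ in turn. By induction, the vertices with state $Y_d$ show at least $(2r)^{dj/2}$ values of the coordinates $(u_1,\dots,u_j)$. So the claim implies the lemma.

To prove the claim, let $c_i:=(2r)^{-i}$. For $s\in[0,1]$, let $\lambda_s$ be the linear form with $\lambda_s(e_i)=c_i$, $\lambda_s(u_j)=s$, $\lambda_s(u'_j)=1$, and value $0$ on the other unit vectors. Let $x_0:=0$, $y_0:=s$, and
\begin{align*}
y_i&:=\min_{0\leq l\leq r}\max(x_{i-1}+lc_i,\ y_{i-1}-lc_i),\\
x_i&:=\min_{0\leq l<r}\max(x_{i-1}+lc_i,\ y_{i-1}-(l+1)c_i).
\end{align*}
Under rule $j$, the edge taken at $Y_0$ has $\lambda_s$-weight at least $s$, and the edge taken at $Y_0^*$ has $\lambda_s$-weight at least $-s$. By backward induction, \pT{} can obey the rule and secure a $\lambda_s$-weight of at least $y_d$ across $H$. Likewise he can secure at least $-y_d$ across $H^*$.

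Let $z_i:=\dist(s,2c_i\Z)$. An induction shows that $y_i=(s+z_i)/2$ and $x_i=(s-z_i)/2$. This holds for $i=0$. If it holds for $i-1$, the two maxima above equal
\[
\tfrac12\big(s+|z_{i-1}-2lc_i|\big)\quad\text{and}\quad\tfrac12\big(s-c_i+|z_{i-1}-(2l+1)c_i|\big).
\]
Moreover $z_{i-1}\in[0,2rc_i]$ and $z_{i-1}\equiv\pm s$ modulo $2c_i$. So the minima over $l$ of the two absolute values are $z_i$ and $c_i-z_i$, as required. In particular, the function $F(s):=y_d$ has a concave kink at each odd multiple of $c_d$ in $(0,1)$. There are $(2r)^d/2$ of these.

Let $\varphi(s)$ be the maximum of $\lambda_s$ over the positions of the vertices with state $Y_d$ that are reachable under rule $j$. Define $\varphi^*(s)$ likewise for $Y_d^*$. Starting from a vertex that attains the maximum, the guarantees of \pT{} give $\varphi^*\geq\varphi+F$ and $\varphi\geq\varphi^*-F$. So $\varphi+F=\varphi^*$, which is convex. Hence the convex piecewise affine function $\varphi$ has a kink at every concave kink of $F$. It therefore has at least $(2r)^d/2+1\geq(2r)^{d/2}$ distinct slopes. These slopes are $u_j$-coordinates of positions, which proves the claim.
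\end{proof}

\subsection{Dependence on the one-player memory}

\begin{lemma}\label{lem:load}
For $d\geq1$ and $m\geq2$, there is a game with two states and $2d+1$ colors whose derived games are won with $m$ memory states, and in which every winning strategy has at least $(m/d)^d$ memory states.
\end{lemma}

\begin{proof}
Let $L:=m-1$. The colors lie in $\Z^d\times\Z$. At $q_0$, one move consists of $d$ loops, of colors $(e_j,2)$ for $1\leq j\leq d$. At $q_1$, for each $j$, one move consists of a loop of color $(-e_j,0)$. At each state, one more move consists of an edge of color $(0,-L)$ to the other state.

In a derived game, \pO{} loops $L$ times at $q_0$, crosses, cancels these loops with $L$ loops at $q_1$, and crosses back. This closed walk has weight $0$, and repeating it takes $L+1=m$ memory states.

Fix a finite-memory winning strategy, with $K$ as above. No closed walk of weight $0$ consists of loops only, so every infinite path of $K$ changes state infinitely often. Among the vertices of $K$ entered by an arc from $q_1$ to $q_0$, take one whose position has the least last coordinate. From it, \pO{} must allow at least $L$ loops before leaving $q_0$, since otherwise the next such vertex would have a smaller last coordinate. So \pT{} can add any vector of natural numbers with sum at most $L$ to the first $d$ coordinates while staying at $q_0$. This gives $\binom{L+d}{d}\geq(m/d)^d$ positions.
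\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $a:=\min(n,k)$ and $b:=\max(n,k)$. Set
\[
d:=\lfloor a/8\rfloor,\qquad r:=\lfloor b/a\rfloor,\qquad J:=\lfloor k/10\rfloor.
\]
Use $g$ if $n\leq k$, and $g'$ otherwise. Since $4J+1\leq k/2$, this game has at most $n$ states and at most $k$ colors. Moreover
\[
\binom{n+k}{k}\leq\big(e(r+2)\big)^a\leq(2r)^{4a}.
\]
As $d\geq a/16$ and $J\geq k/20$, Lemma~\ref{lem:fold} shows that $\Omega\big(k\log\binom{n+k}{k}\big)$ bits are needed.

If $m<k^2$ then $m<\binom{n+k}{k}^2$, and this is already the claimed bound. If $m\geq k^2$, Lemma~\ref{lem:load} with $d:=\lfloor(k-1)/2\rfloor$ gives a game that needs $\Omega(k\log m)$ bits. The game with the larger of the two lower bounds is then as required.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
View the graph as an arena. At a vertex of \pO{} each edge is a move, and at a vertex of \pT{} the outgoing edges form one move. The delayed responses are then the positional strategies of \pT{}. After merging identical edges, there are at most $n^2(2U+1)^d$ edges. The simple cycles have at most $(2nU+1)^d$ distinct weights. Call a closed walk \emph{good} if its weight is $0$ in the bounding case, and if it is non-negative in every coordinate in the energy case.

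Assume that \pO{} wins, and fix a delayed response. Her winning play against it contains a good closed walk $p$, by the pigeonhole principle or by Dickson's lemma. This walk can be shortened as follows. Let $\pi$ be a closed walk of length at most $n^2$ that uses only edges of $p$ and visits all its vertices. For large $s$, the edges of $p^s$ minus those of $\pi$ form a non-negative circulation, which is a sum of simple cycles along edges of $p$. So $-w(\pi)$ is a non-negative combination of the weights of such cycles and, in the energy case, of negated unit vectors.

By Carath\'eodory's theorem, at most $d$ linearly independent vectors suffice in this combination. By Cramer's rule, there is an integer $\Delta\geq1$ such that $-\Delta w(\pi)$ is a combination of them with non-negative integer coefficients, where $\Delta$ and the coefficients are at most $d!\,(n^2U)^d$. Inserting the corresponding cycles into $\pi^\Delta$ gives a good closed walk of length $(2dnU)^{O(d)}$ along edges of $p$.

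So Lemma~\ref{lem:prune} and Proposition~\ref{prop:counter} apply with $\ell,N\leq(2dnU)^{O(d)}$, and with $\G$ the set of good closed walks of length at most $\ell$. They give $R\leq(2dnU)^{O(d)}$ and a strategy with $(2R+1)^d$ memory states. The partial sum of the play equals the counter in the bounding case, and dominates it in the energy case. This proves item 1 and the memory bound.

To decide the winner, solve the safety game on the pairs (vertex, vector of $\{-R,\dots,R\}^d$) that tracks the partial sum. In the energy case, cap each coordinate at $R$. The capped sum lies between the counter and the true sum, so this game has the same winner as the original one. It is solved in time polynomial in its size.

For the converse, let $d_0:=\lfloor d/6\rfloor$ and $r:=\lfloor n/(16d_0)\rfloor$. Since $n\geq d^2\geq 36$, one has $r\geq1$ and $2r\geq n^{\Omega(1)}$. Take the game $g'$ with parameters $(d_0,r,d_0)$, and make it turn-based by inserting one vertex for each pair. It has at most $16rd_0\leq n$ vertices and weights in $\{-1,0,1\}^{3d_0}$. The proof of Lemma~\ref{lem:fold} applies unchanged. So \pO{} wins the bounding game, by Theorem~\ref{thm:upper}, and she needs $(2r)^{d_0^2/2}=n^{\Omega(d^2)}$ memory states.

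If she can keep the partial sums in $[-R,R]^{3d_0}$, then she can do so with the current sum as her memory, because this is a safety game. Hence $(2R+1)^{3d_0}\geq(2r)^{d_0^2/2}$, that is, $2R+1\geq n^{\Omega(d)}$. Finally, replace each weight $w$ by $(w,-w)$. This gives an energy game of dimension $6d_0\leq d$, in which winning with credit $R$ means keeping the original sums in $[-R,R]^{3d_0}$. So the same lower bounds hold for energy games.
\end{proof}

\end{document}
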